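\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\iL}{\mathfrak{L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
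\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Iwasawa modules with arbitrary ramification]{Fitting ideals of two-variable Iwasawa modules with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $S$-ramified Iwasawa module of a two-variable abelian extension of an imaginary quadratic field.
Kataoka described its Fitting ideal when $p\geq5$ splits and $S$ contains exactly one $p$-adic prime.
We describe its first non-zero Fitting ideal in terms of elliptic units for every finite set $S$, including the empty set.
The result is unconditional for all $p\geq5$, split or not, and for split $p=2,3$.
We also obtain closed formulas for shifted Fitting ideals that occur in Kataoka's theorems.
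\end{abstract}

\maketitle

\section{Introduction}

An equivariant main conjecture computes the determinant of a perfect complex.
The classical Iwasawa modules usually differ from the cohomology of that complex, so finding their Fitting ideals is a further problem.
Over totally real fields this problem was treated by Greither, Kurihara, Tokio and Kataoka \cite{GK15}, \cite{GKT}, \cite{GKK}.

Over an imaginary quadratic field, the two-variable main conjecture is due to Rubin \cite{Rub91}, and an equivariant form to Johnson-Leung and Kings \cite{JK}.
From the latter, Kataoka \cite[Theorems 1.1 and 1.3]{Kat} deduced that the Fitting ideal of the $S$-ramified Iwasawa module is a $p$-adic $L$-function times a shifted Fitting ideal.
He assumes that $p\geq5$ splits and that $S$ contains exactly one $p$-adic prime.
This excludes the unramified module, the $p$-ramified module, and all non-split primes.
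The purpose of this paper is to treat these cases.

We use the following notation.
Let $K$ be an imaginary quadratic field, $p$ a prime, and $S_p$ the set of $p$-adic primes of $K$.
Let $L_\infty$ be the compositum of a finite abelian extension $L/K$ and the $\Z_p^2$-extension $K_\infty/K$.
Write
\[
\GG=\Gal(L_\infty/K)\simeq \GG'\times\Delta\times\Z_p^2,
\]
where $\GG'$ is finite of order prime to $p$ and $\Delta$ is a finite $p$-group.
Put $R=\Z_p[[\GG]]$, with augmentation ideal $I$ and total ring of fractions $Q$.
Let $\GG_v$ be the decomposition group at a finite place $v$.
For $v\nmid p$, let $q_v$ be the norm of $v$ and $\sigma_v\in\GG$ a Frobenius lift.
Let $\nu_v$ and $\epsilon_v$ be the norm element and the idempotent of the inertia group.
We put
\[
f_v=1-\frac{(q_v-1)\epsilon_v}{\sigma_v-1}\in Q^\times,
\qquad f_T=\prod_{v\in T\setminus S_p}f_v .
\]

Let $S$ be \emph{any} finite set of finite places of $K$.
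We study the Galois group $X_S$ of the maximal abelian pro-$p$ extension of $L_\infty$ unramified outside $S$.
Choose a finite set $\Sigma\supsetneq S$ of finite places containing those ramified in $L_\infty/K$, and put
\[
A=\Sigma\setminus S,\qquad
Z_A^0=\Ker\Big(\bigoplus_{v\in A}\Z_p[[\GG/\GG_v]]\to\Z_p\Big).
\]

\subsection{$S$-ramified Iwasawa module for arbitrary $S$}

The formula involves the following objects, defined precisely in Sections \ref{sec:def} and \ref{sec:arith}.

The first is a complex $E$ of free $R$-modules, built from $\GG$ and abelian local Galois groups.
It is a resolution of $Z_A^0$, unless $A$ contains a non-split $p$-adic prime.
Its module $B$ of $1$-boundaries has some rank $r$, and the top exterior power $B^{\wedge r}$ is a fractional ideal.
If $E$ resolves $Z_A^0$, this is the shifted Fitting ideal $\Fitt^{[1]}_R(Z_A^0)$ of \cite{Kat05}.

The others come from the $\Sigma$-imprimitive elliptic unit $z$.
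At a split prime $\pe\mid p$ it gives a $p$-adic $L$-function $\LL_\pe$.
Its twist gives a Kummer homomorphism $z^*:X_\Sigma\to Q$.
If $S\cap S_p=\emptyset$, its Kummer cocycle gives an $R$-module $M=M_S\subset Q^2$, and we put
\[
\iL_{\Sigma,S}=f_S\langle M_S,M_S\rangle,
\qquad\text{where }\langle(x,y),(x',y')\rangle=xy'-yx'.
\]
Global reciprocity sends that cocycle to a pair $\rho=(\rho',\rho'')$ of vectors in $Q\otimes_RB$.

\begin{thm}\label{thm:main}
Suppose that $p\geq5$ or that $p$ splits in $K$.
\begin{enumerate}
\item If $S\cap S_p=\emptyset$, then
\[
\Fitt_R(X_S)=f_S\Big(\langle M,M\rangle B^{\wedge r}
+\langle M,\rho\rangle\wedge B^{\wedge(r-1)}
+\rho'\wedge\rho''\wedge B^{\wedge(r-2)}\Big).
\]
\item If $p=\pe\ol\pe$ splits and $S\cap S_p=\{\pe\}$, then
\[
\Fitt_R(X_S)=f_S\LL_\pe\Fitt^{[1]}_R(Z_A^0).
\]
\item If $S\supset S_p$, then $\Fitt_R(X_S)=0$, and the next Fitting ideal is
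\[
\Fitt_{1,R}(X_S)=f_A^{-1}z^*(X_\Sigma)\Fitt^{[1]}_R(Z_A^0).
\]
\end{enumerate}
\end{thm}

The three cases cover every $S$.
Case (2) with $p\geq5$ is \cite[Theorem 1.3]{Kat}.
The first summand in (1) is the direct analogue of that result, but it does not give the whole Fitting ideal, even for $L=K$ (Remark \ref{rem:fail}).

The assumption on $p$ is used only to quote the equivariant main conjecture (Theorem \ref{thm:MC}).
For non-split $p=2,3$, we obtain the same formulas unconditionally after inverting $p$, and integrally if that conjecture is assumed.
We do not treat the Fitting ideals beyond the first non-zero one.

\begin{rem}
For $X_\emptyset$, elliptic units were known to determine the characteristic ideal \cite{Rub91} and, under further hypotheses, the pseudo-isomorphism class \cite{Ohs}.
Both are trivial if $X_\emptyset$ is pseudo-null, as Greenberg conjectured.
Its codimension two part is related to the pair $(\LL_\pe,\LL_{\ol\pe})$ in \cite{BCG}.
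The principle that the values of a zeta element generate the Fitting ideal of the top cohomology of a Selmer complex is due to Burns, Kurihara and Sano \cite{BKS}.
It accounts for (1) on the components of $R$ where $E$ is acyclic.
The new point is the passage from that cohomology to $X_S$ in general.
In \cite{GKK}, \cite{Kat} and \cite{AK} such a passage is made when the Euler characteristic is zero, and then no reciprocity term appears.
\end{rem}

\subsection{A closed formula for the unramified Iwasawa module}

On most components of $R$ we can eliminate $E$ and $\rho$.
For a character $\chi$ of $\GG'$, let $R_\chi$ be the corresponding local factor of $R$.
Let $A_\chi$ be the set of $v\in A$ such that $\chi$ is trivial on $\GG'\cap\GG_v$.
Put
\[
\fa_v=\begin{cases}
(1,\ \nu_v/(\sigma_v-1))& (v\nmid p),\\
(1)& (v\mid p,\ p\text{ split}),\\
(g-1\mid g\in\GG_v)& (v\mid p,\ p\text{ non-split}).
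\end{cases}
\]
For $v\mid p$, put $\iL_v=(\LL_v)$ if $p$ splits.
Otherwise let $\iL_v$ be the local Kummer ideal of $z$ in Definition \ref{defn:M}.

\begin{thm}\label{thm:closed}
In Theorem \ref{thm:main}(1), suppose that $\chi\neq1$ or $\Delta=1$.
Suppose also that $\mu_p\not\subset K_v$ for $v\in A_\chi\cap S_p$, which is automatic for $p\geq5$.
Then, as ideals of $R_\chi$,
\[
\Fitt_{R_\chi}(X_S\otimes_RR_\chi)
=\sum_{\substack{T\subset A_\chi\setminus S_p\\ \#T\leq2}}
\iL_{\Sigma,S\cup T}\prod_{w\in A_\chi\setminus T}\fa_w
\ +\ f_S\sum_{v\in A_\chi\cap S_p}\iL_v\prod_{w\in A_\chi\setminus\{v\}}\fa_w .
\]
\end{thm}

\subsection{Closed formulas for shifted Fitting ideals}

The shifted Fitting ideal in case (2) is not evaluated in \cite{Kat}; the difficulties are discussed in \cite[Remark 2.11]{Kat}.
We evaluate it for every $L$ in the setting of \cite[Theorem 1.1]{Kat}, and for every $S$ when $\Delta$ is cyclic.
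Only $\chi=1$ is at issue, since the other components are $\prod_{v\in A_\chi}\fa_v$.

\begin{thm}\label{thm:shift}
Suppose that $p$ is odd and that we are in case (2). Put $A'=A\setminus\{\ol\pe\}$.
\begin{enumerate}
\item Let $A'=\emptyset$ and $\Delta\simeq\prod_{i=1}^s\Z/n_i\Z$ with $n_1\mid\dots\mid n_s$.
Let $\GG$ act trivially on $\Sym^2\Delta$. Then
\[
\Fitt_R(X_S)=f_S\LL_\pe\Fitt_R(\Sym^2\Delta)=f_S\LL_\pe\prod_{i=1}^s(I,n_i)^{s+1-i}.
\]
\item Let $\GG'=1$ and let $\Delta$ be cyclic, with norm element $N$.
Choose a basis $\gamma_1,\gamma_2$ of $\Gal(K_\infty/K)$, and write $\sigma_v|_{K_\infty}-1=a_v(\gamma_1-1)+b_v(\gamma_2-1)$ in its Iwasawa algebra.
Then, with $u,v,w$ running over $A'$,
\begin{align*}
\Fitt_R^{[1]}(Z_A^0)={}&(I,N)\prod_w\fa_w
+\sum_v\Big(1,\frac{Na_v}{\sigma_v-1},\frac{Nb_v}{\sigma_v-1}\Big)\prod_{w\neq v}\fa_w\\
&+\sum_{u\neq v}\frac{N(a_ub_v-a_vb_u)}{(\sigma_u-1)(\sigma_v-1)}\prod_{w\neq u,v}\fa_w .
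\end{align*}
\end{enumerate}
\end{thm}

\subsection{Outline of this paper}

Section \ref{sec:def} contains the definitions and the main conjecture.
Section \ref{sec:alg} computes the Fitting ideal of the first homology of a mapping cone.
In Section \ref{sec:arith} we realize $X_S$ as such a homology group and define $\rho$.
Theorems \ref{thm:main} and \ref{thm:closed} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:shift} in Section \ref{sec:shift}.

\section{Definitions and preliminaries}\label{sec:def}

The ring $R$ is a finite product of reduced local rings, and all arguments may be carried out on each factor separately.
We write $QY=Q\otimes_RY$, $Y^*=\Hom_R(Y,R)$ and $\Fib=\Cone[-1]$.
Lower indices on complexes are homological, so $C_i=C^{-i}$.

\subsection{Determinants and shifts}\label{ss:det}

For an $R$-submodule $B$ of a $Q$-module $W$, let $B^{\wedge k}$ be the image of $\bigwedge_R^kB$ in $\bigwedge_Q^kW$.
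It is $R$ for $k=0$, and we let it be $0$ for $k<0$.
We use the determinant functor $\Det$ of \cite{KM}; signs will not matter.

Let $P=[P_1\overset{d}{\to}P_0]$, with $P_1$ and $P_0$ free of ranks $n+t$ and $n$.
Then $\Det^{-1}P=\bigwedge^{n+t}P_1\otimes\bigwedge^nP_0^*$ has the following descriptions.
\begin{itemize}
\item[(a)] Suppose that $H_0(P)$ is torsion, and put $V=QH_1(P)$.
Let $\delta\in\bigwedge^nP_1^*$ be the wedge of the coordinates of $d$.
Then $\Det^{-1}P\subset\bigwedge^tV$ is generated by the contraction of a basis of $\bigwedge^{n+t}P_1$ against $\delta$.
\item[(b)] Suppose that $t=-1$ and $d$ is injective.
Then $\Det^{-1}P\subset\Hom_R(H_0(P),Q)$ is generated by $x\mapsto\det(d,x)$.
\end{itemize}

Let $0\to Y\to Y'\to Z\to0$ be an exact sequence of finitely generated torsion modules, with $Y'$ of projective dimension at most one.
By definition \cite{Kat05}, $\Fitt_R^{[1]}(Z)=\Fitt_R(Y')^{-1}\Fitt_R(Y)$.

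\subsection{The complex $E$}\label{ss:E}

For a profinite group $H$ with a homomorphism to $\GG$, let $\CC(H)$ be its continuous chain complex with coefficients in $R$.
It represents $R\otimes^{\mathbb L}_{\Z_p[[H]]}\Z_p$; in particular $\CC(\GG)\simeq\Z_p$.
Put $\DD_v=\Gal(L_\infty K_v^{\rm ur}/K_v)$, an abelian group.

\begin{defn}\label{defn:E}
Let $E$ be a bounded below complex of finitely generated free $R$-modules with a quasi-isomorphism
\[
E\simeq\Fib\Big(\bigoplus_{v\in A}\CC(\DD_v)\to\CC(\GG)\Big).
\]
Put $B=d(E_2)$ and $W=\Ker(QE_1\to QE_0)$, and let $r$ be the rank of $W$.
We identify $\bigwedge^rW$ with $Q$ so that $\Det^{-1}[E_1\to E_0\to\cdots]$ corresponds to $R$.
\end{defn}

To see that this makes sense, let $U_v=\Ker(\DD_v\to\GG)\subset\widehat{\Z}$.
By Shapiro's lemma, $H_i(\CC(\DD_v))=\Z_p[[\GG/\GG_v]]\otimes H_i(U_v,\Z_p)$.
So the homology of $E$ is finitely generated and torsion, it vanishes in negative degrees, and $H_0(E)=Z_A^0$.
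Splitting off an acyclic summand, we may assume $E_i=0$ for $i<0$ when convenient.

If $v\nmid p$ or $p$ splits, then the residue degree of $K_\infty/K$ at $v$ is infinite, so $U_v$ has order prime to $p$.
Hence $E$ resolves $Z_A^0$ unless $A$ contains a non-split $p$-adic prime.

One can write $E$ down using standard resolutions.
For a finite product $H=\prod_i\ol{\langle g_i\rangle}$ of procyclic pro-$p$ groups, let $F(H)$ be the tensor product of the usual resolutions of $\Z_p$ for the factors.
It is the algebra on exterior variables $e_i$ of degree one and, for each $g_l$ of finite order, a divided power variable $y_l$ of degree two.
The differential is given by $de_i=g_i-1$ and $dy_l=N_le_l$, where $N_l$ is the norm element of $\langle g_l\rangle$.

\subsection{Elliptic units}

Let $\Pi$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$.
For $v\in\Sigma$, fix a map from $\Pi_v=\Gal(\ol{K_v}/K_v)$ to $\Pi$ by choosing a place above $v$.
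Let $\kappa$ be the cyclotomic character, and let $\bar g$ be the image of $g$ in $\GG$.
Let $\bT$ be $R$ with $g\in\Pi$ acting by $\kappa(g)\bar g^{-1}$.
Then $g$ acts on $\bT^*(1)$ by $\bar g$.

Choose an ideal $\ff$ with support $\Sigma\setminus S_p$ such that $L\subset K(\ff p^\infty)$.
Let $\widetilde R$ and $\widetilde\bT$ be the objects attached to $K(\ff p^\infty)$.
For a non-trivial ideal $\mathfrak c$ prime to $6p\ff$, the elliptic units ${}_{\mathfrak c}\zeta_{\ff p^n}$ of \cite[\S3.2]{JK} form an element of $H^1(\Pi,\widetilde\bT)$.
Its quotient $\tilde z$ by $N\mathfrak c-\sigma_{\mathfrak c}$ is independent of $\mathfrak c$.
We define
\[
z\in QH^1(\Pi,\bT),\qquad z^*\in QH^1(\Pi,\bT^*(1))=\Hom_R(X_\Sigma,Q)
\]
as the images of $\tilde z$ under base change along the maps $\widetilde R\to R$ given by $g\mapsto\bar g$ and $g\mapsto\kappa(g)\bar g^{-1}$, respectively.

\begin{thm}[Equivariant main conjecture]\label{thm:MC}
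The cohomology of $Q\RG(\Pi,\bT)$ is concentrated in degree one and is free with basis $z$.
If $p\geq5$ or $p$ splits in $K$, then
\[
\Det^{-1}\RG(\Pi,\bT)=Rz .
\]
For every $p$ this equality holds after inverting $p$.
The same statements hold for $\bT^*(1)$ and $z^*$.
\end{thm}

By base change, all of this reduces to the statements for $\widetilde\bT$ and $\tilde z$, which are known.
Johnson-Leung and Kings \cite[Theorem 5.7]{JK} proved them away from the height one primes containing $p$, and also at those primes provided that $H^2$ vanishes there.
For split $p$, this vanishing follows from the $\mu=0$ theorems of Gillard for $p\geq5$ (see \cite[Corollary 5.12]{JK}) and of Oukhaba and Vigui\'e \cite{OV} for $p=2,3$; see also \cite{BH}.
For non-split $p\geq5$, the equality is the inverse limit of the theorem of Bullach and Burns \cite{BB} on Kato's conjecture for finite abelian extensions of $K$.

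\begin{defn}\label{defn:Lp}
If $p$ splits and $v\mid p$, the cohomology of $Q\RG(\Pi_v,\bT)$ is free of rank one in degree one.
We define $\LL_v\in Q$, up to $R^\times$, as the coordinate of $z|_{\Pi_v}$ with respect to a basis of $\Det^{-1}\RG(\Pi_v,\bT)$.
\end{defn}

For $p\geq5$, the Coleman map identifies $\LL_\pe$ with the $\Sigma$-imprimitive Katz $p$-adic $L$-function up to a unit, and $f_S\LL_\pe$ generates the ideal called $\iL_{\Sigma,S}$ in \cite{Kat}; see \cite[Lemma 5.7, Theorem 5.10]{Kat}.
For $p=2,3$ we take Definition \ref{defn:Lp} as the definition of the $p$-adic $L$-function.

Now choose a cocycle $c:\Pi\to Q\bT$ representing $z$, with values in a finitely generated submodule.
Let $\eta(g)=\kappa(g)\bar g^{-1}-1$ be the coboundary of $1$.
For $v\in\Sigma\setminus S_p$, the complex $Q\RG(\Pi_v,\bT)$ is acyclic (Lemma \ref{lem:local}).
So there is a unique $m_v\in Q$ with $c=m_v\eta$ on $\Pi_v$.

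\begin{defn}\label{defn:M}
If $S\cap S_p=\emptyset$, let $M_S\subset Q^2$ be the $R$-module generated by
\[
(\eta(g),c(g))\quad(g\in\Pi)\qquad\text{and}\qquad(1,m_v)\quad(v\in S).
\]
If $p$ is non-split and $v\mid p$, let $\iL_v$ be generated by $\eta(g)c(h)-\eta(h)c(g)$ for $g,h\in\Pi_v$.
\end{defn}

Another choice of $c$ moves $M_S$ by a unipotent matrix, so $\iL_{\Sigma,S}$ and $\iL_v$ do not change.

\section{Determinants and Fitting ideals of mapping cones}\label{sec:alg}

In this section, $E$ is any complex of finitely generated free modules with $E_i=0$ for $i<0$ and with $H_0(E)$ torsion.
We define $B$, $W$, $r$ and $\bigwedge^rW\simeq Q$ as in Definition \ref{defn:E}.

\begin{prop}\label{prop:alg}
Let $P$ be as in Subsection \ref{ss:det}, and let $\zeta$ generate $\Det^{-1}P$.
Let $\partial:P\to E$ be a chain map that is surjective on $H_0$, and put $X=H_1(\Cone\partial)$.

In case \textup{(a)}, let $\Theta_k\subset\bigwedge^kV$ be the module of contractions of $\zeta$ against $\bigwedge^{t-k}P_1^*$. Then
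\[
\Fitt_R(X)=\sum_{k=0}^t\partial(\Theta_k)\wedge B^{\wedge(r-k)}.
\]

In case \textup{(b)}, we have $\Fitt_R(X)=0$ and $\Fitt_{1,R}(X)=\zeta(X)B^{\wedge r}$, where $\zeta$ is evaluated through $X\to H_0(P)$.
\end{prop}

\begin{proof}
The map $P_0\oplus E_1\to E_0$ is surjective, so its kernel $U$ is free of rank $n+r$.
With $\psi=(-d,\partial):P_1\to U$, we have $X=U/(\psi(P_1)+B)$.
There is an exact sequence
\[
0\to W\to QU\to QP_0\to0 .
\]
Let $\delta_U\in\bigwedge^nU^*$ be the wedge of the coordinates of $P_0$.
Contraction $\iota_{\delta_U}$ is an isomorphism $\bigwedge^{n+r}QU\to\bigwedge^rW=Q$.
It maps $\bigwedge^{n+r}U$ onto $R$, because $\Det U=\Det P_0\otimes\Det E_1\otimes\Det^{-1}E_0$.

Consider case (a).
The ideal $\Fitt_R(X)$ is the image of $(\psi(P_1)+B)^{\wedge(n+r)}$.
A non-zero wedge has at most $r$ factors in $B$.
So this module is spanned by the elements $\psi(\xi)\wedge\beta$ with $\xi\in\bigwedge^{n+k}P_1$, $\beta\in B^{\wedge(r-k)}$ and $0\leq k\leq t$.
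The coordinates of $P_0$ vanish on $B$, and $\psi^*\delta_U=\pm\delta$.
Also $\iota_\delta\xi\in\bigwedge^kV$, and $\psi=\partial$ on $V$. Therefore
\[
\iota_{\delta_U}(\psi(\xi)\wedge\beta)=\pm\,\partial(\iota_\delta\xi)\wedge\beta .
\]
The elements $\xi$ are exactly the contractions of a basis of $\bigwedge^{n+t}P_1$ against $\bigwedge^{t-k}P_1^*$.
Contractions commute up to sign, so $\iota_\delta\xi$ runs over $\Theta_k$.

In case (b), $P_1$ has rank $n-1$.
Hence $(\psi(P_1)+B)^{\wedge(n+r)}=0$, and $\Fitt_{1,R}(X)$ is the image of
\[
U\wedge(\psi(P_1)+B)^{\wedge(n+r-1)}=U\wedge\psi(P_1)^{\wedge(n-1)}\wedge B^{\wedge r}.
\]
Contraction against $\delta_U$ gives $\zeta(X)B^{\wedge r}$.
\end{proof}

\begin{cor}\label{cor:shift}
If $E$ is a resolution of $Z$, then $B^{\wedge r}=\Fitt_R^{[1]}(Z)$.
\end{cor}

\begin{proof}
Apply the proposition with $t=0$ to a resolution $P$ of the module $Y'$ in Subsection \ref{ss:det}. Then $X=Y$.
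\end{proof}

\section{Arithmetic complexes}\label{sec:arith}

\subsection{Duality}

As in \cite{GKK} and \cite[\S5.1]{Kat}, we use the Selmer complex
\[
C=\Fib\Big(\RG(\Pi,\bT)\to\bigoplus_{v\in S}\RG(\Pi_v,\bT)\Big).
\]
We recall some standard facts from \cite[(4.2.9), (5.2.4), (5.4.3)]{Nek}.
They hold for $p=2$ too, as $K$ has no real place.
The complexes above are perfect.
Local Tate duality and Poitou--Tate duality give isomorphisms
\begin{equation}\label{eq:dual}
\RG(\Pi_v,\bT)[2]\simeq\CC(\Pi_v),\qquad
C[2]\simeq\Fib\Big(\bigoplus_{v\in A}\CC(\Pi_v)\to\CC(\Pi)\Big),
\end{equation}
under which localization at $v\in A$ becomes the projection to $\CC(\Pi_v)$.
Moreover, for a finitely generated $R$-module $Y$, the derived tensor product with $Y$ is computed by cochains with values in $\bT\otimes_RY$.
This holds because the cochain functor is exact and the groups have finite $p$-cohomological dimension.

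\begin{lem}\label{lem:local}
Let $v\nmid p$, and let $\tau\in\GG$ generate the $p$-part of the inertia group.
If $\chi$ is ramified at $v$, then $\CC(\Pi_v)$ is acyclic over $R_\chi$.
Otherwise it is represented by $R_\chi\to R_\chi^2\to R_\chi$ with
\[
d_2(1)=f_v\cdot(\sigma_v-1,\,1-\tau),\qquad d_1(x,y)=(\tau-1)x+(\sigma_v-1)y .
\]
In particular, $Q\RG(\Pi_v,\bT)$ is acyclic and $\Det\RG(\Pi_v,\bT)=f_vR$.
\end{lem}

\begin{proof}
Taking coinvariants under the prime-to-$p$ part of inertia is exact. This proves the first claim.
It also reduces the second claim to the group $\Z_p(1)\rtimes\widehat\Z$, with the relation $\sigma\tau\sigma^{-1}=\tau^{q_v}$.
Its standard resolution of length two has $d_2(1)=(\sigma_v-\sum_{i=0}^{q_v-1}\tau^i,\ 1-\tau^{q_v})$.
In $R_\chi$ we have $\tau^{q_v}=\tau$ and $\sum_{i=0}^{q_v-1}\tau^i=1+(q_v-1)\epsilon_v$, which gives the stated formula.
\end{proof}

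For odd $p$, this determinant is computed in \cite[Proposition 3.13]{GKK}.

\subsection{The reciprocity morphism}

By \eqref{eq:dual}, the maps $\Pi\to\GG$ and $\Pi_v\to\DD_v$ induce a morphism
\[
\rec:C[2]\to E .
\]

\begin{prop}\label{prop:cone}
We have $H_i(\Cone(\rec))=0$ for $i\leq0$, and $H_1(\Cone(\rec))\simeq X_S$.
\end{prop}

\begin{proof}
Put $Y=\Cone(\CC(\Pi)\to\CC(\GG))$ and $Y_v=\Cone(\CC(\Pi_v)\to\CC(\DD_v))$.
Then $\Cone(\rec)\simeq\Fib(\bigoplus_{v\in A}Y_v\to Y)$.
By Shapiro's lemma, $H_i(Y)=0$ for $i\leq1$ and $H_2(Y)=H_1(\CC(\Pi))=X_\Sigma$.

Likewise, $H_1(\CC(\Pi_v))$ is induced from the maximal abelian pro-$p$ quotient of $\Gal(\ol{K_v}/L_\infty K_v)$, and $H_1(\CC(\DD_v))$ is induced from its unramified quotient.
The two groups $H_0$ agree.
So $H_i(Y_v)=0$ for $i\leq1$, and the image of $H_2(Y_v)$ in $X_\Sigma$ is generated by the inertia groups above $v$.
The long exact sequence now gives the result.
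\end{proof}

\begin{defn}\label{defn:rho}
Suppose $S\cap S_p=\emptyset$, and put $M=M_S$.
The cocycle $(\eta,c)$ with values in $\bT\otimes M$, together with its trivializations $(1,m_v)$ at $v\in S$, defines a class $\mathbf z\in H^1(C\otimes^{\mathbb L}M)$.
Let $\rho\in E_1\otimes M$ be any cycle representing $\rec(\mathbf z)\in H_1(E\otimes M)$.
Using $M\subset Q^2$, we write $\rho=(\rho',\rho'')\in W^2$.
Thus $\langle M,\rho\rangle=\{x\rho''-y\rho'\mid(x,y)\in M\}$.
\end{defn}

The Pontryagin dual of $H_1(E\otimes M)$ is the relative cohomology group $H^2(\GG,(\DD_v)_{v\in A};M^\vee)$.
On it, $\rec(\mathbf z)$ is inflation to $\Pi$ followed by the Poitou--Tate pairing with $\mathbf z$.

\section{Fitting ideals of Iwasawa modules}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

In cases (2) and (3), put $P=C[2]$.
In case (1), put
\[
P=\Fib(C\to\bT)[2],
\]
where the map is restriction to the trivial subgroup of $\Pi$.

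Let $k$ be a residue field of $R$.
We have $H_i(P\otimes^{\mathbb L}k)=0$ for $i<0$, by \eqref{eq:dual} and $A\neq\emptyset$.
The same holds for $i\geq2$, because at least one restriction map occurs in the definition of $P$, and it is injective on $H^0$.
So $P$ is represented by a complex $[P_1\to P_0]$ of finitely generated projective modules.
The difference of the ranks will be seen to be constant, so we may take both modules free.

Let $\partial:P\to E$ be a chain map induced by $\rec$.
In case (1), the cones of $\partial$ and $\rec$ differ by $\bT[2]$, which does not affect $H_0$ and $H_1$.
By Proposition \ref{prop:cone}, in all cases $\partial$ is surjective on $H_0$ and $H_1(\Cone\partial)\simeq X_S$.
It remains to compute the terms in Proposition \ref{prop:alg}.

\smallskip
\emph{Case \textup{(1)}.}
For a finitely generated module $Y$, let $\mathcal Z(Y)$ be the module of tuples $(b,(y_v)_{v\in S})$, where $b:\Pi\to\bT\otimes Y$ is a cocycle and $y_v\in Y$ satisfies $b=y_v\eta$ on $\Pi_v$.
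By the definition of $P$,
\begin{equation}\label{eq:Z}
\mathcal Z(Y)\simeq\Ker(P_1\otimes Y\to P_0\otimes Y),
\end{equation}
naturally in $Y$.
Indeed, the extra coordinate at the trivial subgroup is made zero by a unique coboundary.

By Theorem \ref{thm:MC} and Lemma \ref{lem:local}, $H_0(P)$ is torsion and $V$ has the basis
\[
\hat\eta=(\eta,(1)_v),\qquad\hat c=(c,(m_v)_v).
\]
Here $\hat\eta$ is, up to sign, the image of $1\in\bT$, and $\hat c$ lifts $z$.
By multiplicativity of determinants, the same results show that $\zeta=f_S\,\hat\eta\wedge\hat c$ generates $\Det^{-1}P$.

We claim that
\begin{equation}\label{eq:M}
M=\{(\phi(\hat\eta),\phi(\hat c))\mid\phi\in P_1^*\}.
\end{equation}
Let $Y\subset Q^2$ be a finitely generated submodule.
The pair $(\hat\eta,\hat c)\in V^2$ lies in $\mathcal Z(Y)$ exactly when $Y$ contains the left side of \eqref{eq:M}.
It lies in $P_1\otimes Y$ exactly when $Y$ contains the right side.
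The two conditions are equivalent by \eqref{eq:Z}, which proves the claim.

The cycle $(\partial\hat\eta,\partial\hat c)\in E_1\otimes M$ represents $\rec(\mathbf z)$.
So it differs from $\rho$ by the boundary of an element of $E_2\otimes M$.
By \eqref{eq:M}, that element is $(h\hat\eta,h\hat c)$ for some $h:P_1\to E_2$.
After changing $\partial$ by the homotopy $h$, we have $\rho=(\partial\hat\eta,\partial\hat c)$.

The contraction of $\hat\eta\wedge\hat c$ against $\phi$ is $\phi(\hat\eta)\hat c-\phi(\hat c)\hat\eta$.
Hence \eqref{eq:M} gives
\[
\Theta_0=f_S\langle M,M\rangle,\qquad
\partial(\Theta_1)=f_S\langle M,\rho\rangle,\qquad
\partial(\Theta_2)=Rf_S\,\rho'\wedge\rho''.
\]
Proposition \ref{prop:alg} proves (1).

\smallskip
\emph{Case \textup{(2)}.}
The module $X_S$ is torsion, by Brumer's theorem on the $\pe$-adic Leopoldt conjecture.
The exact sequence $X_S\to H_0(P)\to Z_A^0$ shows that $H_0(P)$ is torsion, and the Euler characteristic gives $t=0$.
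By Theorem \ref{thm:MC}, Definition \ref{defn:Lp} and Lemma \ref{lem:local}, we may take $\zeta=f_S\LL_\pe$.
As $E$ resolves $Z_A^0$, Proposition \ref{prop:alg} and Corollary \ref{cor:shift} prove (2).

\smallskip
\emph{Case \textup{(3)}.}
Now $A\cap S_p=\emptyset$.
The $R$-dual of the perfect complex $\CC(\Pi)$ is $\RG(\Pi,\bT^*(1))$.
By Theorem \ref{thm:MC}, the only homology of $Q\CC(\Pi)$ is $QX_\Sigma$, of rank one, and $\Det\CC(\Pi)=Rz^*$.
By \eqref{eq:dual} and Lemma \ref{lem:local}, we are in case (b), with $QH_0(P)=QX_\Sigma$ and $\zeta=f_A^{-1}z^*$.
Since $X_\Sigma\to X_S$ is surjective, $\zeta(X_S)=f_A^{-1}z^*(X_\Sigma)$.
Proposition \ref{prop:alg} and Corollary \ref{cor:shift} prove (3). \qed

\subsection{Proof of Theorem \ref{thm:closed}}\label{ss:closed}

We work over $R_\chi$ and denote it by $R$.
For $v\in A\setminus A_\chi$, the complex $\CC(\DD_v)$ is acyclic.
For $v\in A_\chi$, it is represented by $E^v=R\otimes F(\DD_v(p))$, where $(p)$ denotes the maximal pro-$p$ quotient.
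Let $B_v$, $W_v$, $r_v$ be attached to $E^v$.

If $\chi\neq1$, we take $E=\bigoplus_{v\in A_\chi}E^v$.
If $\chi=1$ and $\Delta=1$, we take $E=\Fib(\bigoplus_vE^v\to F)$ with $F=F(\Z_p^2)$.
In that case $F_3=0$, $QF$ is acyclic and $\Det F=R$.
So the projection $E\to\bigoplus_vE^v$ is bijective on $E_2$ and on $W$, and respects the identification $\bigwedge^rW\simeq Q$.

In both cases we obtain $W=\bigoplus W_v$, $B=\bigoplus B_v$ and $\rho=\sum\rho_v$.
For $\rho_v\in E_1^v\otimes M$ we may take any cycle representing the image of $(\eta,c)|_{\Pi_v}$.
We now compute these local terms.

\smallskip
\emph{Places $v\nmid p$.}
With $\tau$ as in Lemma \ref{lem:local}, we have $E_1^v=R^2$ and $r_v=1$.
The vector $(\sigma_v-1,1-\tau)$ corresponds to $1$ under $W_v\simeq Q$.
This vector and $(\nu_v,0)$ generate $B_v$, so $B_v=\fa_v$. Note that $f_v\in\fa_v$.
The map from the complex of Lemma \ref{lem:local} to $E^v$ is the identity in degrees $0$ and $1$.

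Put $\mathfrak j=(\tau-1,\sigma_v-q_v)$.
Both $H^0(\Pi_v,\bT\otimes Y)$ and $H_2(\CC(\Pi_v)\otimes^{\mathbb L}Y)$ are the $\mathfrak j$-torsion of $Y$.
Local duality between them is natural in $Y$.
By Yoneda's lemma it is multiplication by a unit of $R/\mathfrak j$, which lifts to some $\alpha_v\in R^\times$.

Take $Y=(M+R(1,m_v))/M$.
The class of $(\eta,c)|_{\Pi_v}$ in $H^1(\Pi_v,\bT\otimes M)$ is the image of $(1,m_v)\in H^0(\Pi_v,\bT\otimes Y)$ under the connecting map.
On the homological side, the connecting map is given by $d_2$.
So we may take
\begin{equation}\label{eq:rhov}
\rho_v=\pm\alpha_vf_v\cdot(1,m_v).
\end{equation}

\smallskip
\emph{Places $v\mid p$.}
Put $n=[K_v:\Q_p]$.
As $\mu_p\not\subset K_v$, the group $\Pi_v(p)$ is free pro-$p$ on generators $g_0,\dots,g_n$, and $\CC(\Pi_v)\simeq\CC(\Pi_v(p))$; see \cite[Chapter VII, \S5]{NSW}.
The inertia group of $v$ in $K_\infty/K$ has rank $n$.
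So $\DD_v(p)$ has rank $n+1$ and is the abelianization of $\Pi_v(p)$.
Thus $E^v$ is the Koszul complex on the elements $g_i-1$, and $\CC(\Pi_v)$ is its subcomplex $[R^{n+1}\to R]$.
In particular,
\begin{equation}\label{eq:H1p}
H^1(\Pi_v,\bT\otimes Y)=\Ker(Y^{n+1}\to Y).
\end{equation}
For $Y=M$ this module is torsion-free.
Since $\eta$ is a coboundary over $Q$, we may take $\rho_v=(0,z_v)$, where $z_v\in W_v$ is the localization of $z$.
There is also $g\in\Pi_v$ with $\eta(g)\in R^\times$, because $\mu_p\not\subset K_v$.
So the first coordinates of the elements of $M$ form $R$, and $\langle M,\rho_v\rangle=Rz_v$.

We claim that
\begin{equation}\label{eq:rhop}
B_v^{\wedge r_v}=\fa_v,\qquad z_v\wedge B_v^{\wedge(r_v-1)}=\iL_v .
\end{equation}
For $n=1$, this follows from Definition \ref{defn:Lp}.
For $n=2$, the element $d(e_0e_1e_2)$ corresponds to $1$ under $\bigwedge^2W_v\simeq Q$.
For $x\in W_v$ we have $x\wedge d(e_ie_j)=-d(x\wedge e_ie_j)$, so $x\wedge B_v$ is generated by the coordinates of $x$.
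This gives $B_v^{\wedge2}=\fa_v$.
By \eqref{eq:H1p}, it also shows that $z_v\wedge B_v$ is the smallest $Y\subset Q$ such that $z_v$ is represented by a cocycle with values in $Y$.
Such a cocycle can be normalized, without leaving $Y$, to vanish at $g$, and it then equals $c-c(g)\eta(g)^{-1}\eta$.
The values of this cocycle on $\Pi_v$ generate $\iL_v$. This proves \eqref{eq:rhop}.

\smallskip
Finally, we expand Theorem \ref{thm:main}(1) using $B=\bigoplus B_v$.
We have $\rho'_v\wedge\rho''_v=0$ for every $v$.
By \eqref{eq:rhov} and \eqref{eq:rhop}, $f_S^{-1}\Fitt(X_S)$ is the sum of the ideals $J_T\prod_{w\in A_\chi\setminus T}\fa_w$ over $T\subset A_\chi$ with $\#T\leq2$.
Here, for $u,v\nmid p$ and $\mathfrak q\mid p$,
\begin{gather*}
J_\emptyset=\langle M,M\rangle,\qquad
J_{\{v\}}=f_v\langle M,(1,m_v)\rangle,\qquad
J_{\{u,v\}}=f_uf_v(m_v-m_u)R,\\
J_{\{\mathfrak q\}}=\iL_{\mathfrak q},\qquad
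J_{\{v,\mathfrak q\}}=f_v\iL_{\mathfrak q},\qquad J_{\{\pe,\ol\pe\}}=0 .
\end{gather*}
Since $f_v\in\fa_v$, the term for $\{v,\mathfrak q\}$ is contained in the term for $\{\mathfrak q\}$.
For $T\cap S_p=\emptyset$, we have $M_{S\cup T}=M+\sum_{v\in T}R(1,m_v)$.
Hence $\iL_{\Sigma,S\cup T}=f_S\sum_{T'\subset T}f_{T\setminus T'}J_{T'}$.
Using $f_v\in\fa_v$ again, we obtain the theorem. \qed

\begin{rem}\label{rem:fail}
Let $p$ be odd and split, $L=K$, $S=\emptyset$ and $\Sigma=S_p$.
Then $\Fitt_R^{[1]}(Z_A^0)=R$, and Theorem \ref{thm:closed} reads
\[
\Fitt_R(X_\emptyset)=\iL_{\Sigma,\emptyset}+(\LL_\pe,\LL_{\ol\pe}).
\]
The second summand can never be dropped.
By Proposition \ref{prop:alg} with $E=0$, we have $\iL_{\Sigma,\emptyset}=\Fitt_R(H_0(P))$.
This lies in $I$, since $H_0(P)$ surjects onto $Z_A^0$ and hence onto $\Z_p$.

On the other hand, $\Fitt_R(X_\emptyset)\not\subset I$, because $(X_\emptyset)_\GG$ is finite.
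To see this, consider the corresponding central extension of $\GG$ by $(X_\emptyset)_\GG$.
Its abelianization has rank two.
Its commutator pairing vanishes on the open subgroup $\GG_\pe$, since the primes above $\pe$ split completely in unramified $p$-extensions of $K_\infty$.
So its commutator subgroup is finite.
\end{rem}

\section{Computation of shifted Fitting ideals}\label{sec:shift}

In this section we prove Theorem \ref{thm:shift}.
On the components with $\chi\neq1$ we have $B^{\wedge r}=\prod_{v\in A_\chi}\fa_v$ by Subsection \ref{ss:closed}.
So we may assume $\GG'=1$.

\subsection{Reduction to the third syzygy}

Put $F=F(\GG)$ and $\Omega=d(F_3)$, and let $r_0$ be the rank of $\Omega$.
We identify $\bigwedge^{r_0}Q\Omega$ with $Q$ by means of $\Det[F_2\to F_1\to F_0]$.
Take $E=\Fib(\bigoplus_{v\in A}E^v\to F)$, with comparison maps $\phi_v:E^v\to F$.

For $v\in A'$, the module $E_2^v$ has a basis $k_v,u_v$ with $dk_v=(\sigma_v-1,1-\tau)$ and $du_v=(\nu_v,0)$. Put
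\[
t_v=\nu_v/(\sigma_v-1),\qquad \omega_v=\phi_v(u_v)-t_v\phi_v(k_v)\in Q\Omega .
\]
We have an exact sequence $0\to Q\Omega\to W\to\bigoplus_{v\in A}W_v\to0$.
The module $B$ is generated by $\Omega$, by vectors $\beta_v$ lifting $1\in W_v$ for $v\in A$, and by $t_v\beta_v\pm\omega_v$ for $v\in A'$.
A non-zero wedge of $r$ generators contains at least one generator attached to each $v$.
Let $T$ be the set of $v\in A'$ for which it contains both.
By Corollary \ref{cor:shift},
\begin{equation}\label{eq:sum}
\Fitt_R^{[1]}(Z_A^0)=\sum_{T\subset A'}
\Big(\bigwedge_{v\in T}\omega_v\wedge\Omega^{\wedge(r_0-\#T)}\Big)\prod_{w\in A'\setminus T}\fa_w .
\end{equation}

Put $m=s+2$.
Let $g_1,\dots,g_s$ be a basis of $\Delta$, of orders $n_1\mid\dots\mid n_s$, and let $g_{m-1},g_m$ be a basis of $\Z_p^2$.
Put $x_i=g_i-1$.
The module $F_3$ has the basis $e_ie_je_k$, $e_iy_l$, with
\[
d(e_ie_je_k)=x_ie_je_k-x_je_ie_k+x_ke_ie_j,\qquad d(e_iy_l)=x_iy_l-N_le_ie_l .
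\]
We have $r_0=\binom{m-1}{2}+s$.
The wedge of $r_0$ vectors of $Q\Omega$ is
\begin{equation}\label{eq:minor}
\pm x_m^{-s}\cdot\big(\text{their minor in the rows $y_l$ and $e_ie_j$, $i<j<m$}\big).
\end{equation}
Indeed, the vectors $d(e_ie_m)$ have minor $\pm x_m^{m-1}$ in the rows $e_1,\dots,e_{m-1}$, and $de_m=x_m$.

\subsection{Proof of Theorem \ref{thm:shift}(1)}

The use of monomial minors and graphs below follows the one-variable work \cite{GK15}, \cite{GKT}.
Powers of the augmentation ideal arise in a similar way for free abelian groups in the work of Crowell and Strauss on link modules \cite{CS}.

\begin{lem}\label{lem:tri}
Let $m\geq2$, and let $a_1,\dots,a_m\geq0$ be integers with sum $\binom{m-1}{2}$.
There is a set of triangles on $\{1,\dots,m\}$ whose boundaries form a $\Z$-basis of the $1$-cycles of the complete graph, and in which each vertex $i$ lies on at most $a_i+m-2$ triangles.
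\end{lem}

\begin{proof}
For $m=2$ take the empty set.
Let $m\geq3$, and suppose that $a_1,a_2$ are the two largest numbers.
Then $a_1+a_2\geq(m-1)(m-2)/m>m-3$.
Apply the induction hypothesis to $\{2,\dots,m\}$, with $a_2$ replaced by $a_1+a_2-(m-2)$.
In the resulting set, the vertex $2$ lies on fewer than $a_1+a_2$ triangles.

Adding the triangles $12j$ for $3\leq j\leq m$ gives a basis of the cycles on $\{1,\dots,m\}$.
Replacing a triangle $2ij$ by $1ij$ changes its boundary by those of $12i$ and $12j$, so we still have a basis.
Make this replacement $a_1$ times, or until no triangle $2ij$ with $i,j\geq3$ is left.
All the bounds then hold.
\end{proof}

Put $D=\binom{s+1}{2}=\binom{m-1}{2}$.
Since $N_i\equiv n_i\bmod I$, we have
\[
\fb:=\Fitt_R(\Sym^2\Delta)=\prod_{1\leq i\leq j\leq s}(I,N_i,N_j)=\prod_{i=1}^s(I,N_i)^{s+1-i}.
\]
By Theorem \ref{thm:main}(2) and \eqref{eq:sum}, we must prove $\Omega^{\wedge r_0}=\fb$.

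For a set $J$ of $r_0$ basis vectors of $F_3$, let $[J]\in Q$ be the wedge of their images.
Regard $x_i$ and $N_l$ as indeterminates for the moment.
Give $e_i$ the weight $x_i$ and $y_l$ the weight $x_lN_l$, and extend multiplicatively.
Each non-zero entry of $d$ is, up to sign, the weight of its column divided by that of its row.
By \eqref{eq:minor}, $[J]$ is therefore an integer times the Laurent monomial
\[
\mu_J=\frac{\text{the product of the weights in }J}{\prod_{i=1}^m x_i^s\cdot\prod_{l=1}^sx_lN_l},
\]
which has degree $D$.
The integer is found by setting all indeterminates equal to $1$.
If $[J]\neq0$, then $x_m^s\mu_J$ has no negative exponent.
By symmetry the same holds for $x_{m-1}^s\mu_J$, and hence for $\mu_J$.

\smallskip
\emph{The inclusion $\Omega^{\wedge r_0}\subset\fb$.}
Let $[J]\neq0$, and let $b_l$ be the exponent of $N_l$ in $\mu_J$.
Then $J$ contains exactly $b_l+1$ vectors $e_iy_l$.
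Let $U$ be a set of $u$ indices $l$ with $b_l>0$.
In a field factor of $Q$ where $[J]\neq0$, we have $N_l\neq0$, and so $x_l=0$, for $l\in U$.
There the vectors $d(e_iy_l)$ with $i,l\in U$ span a space of dimension at most $\binom u2$.
Linear independence gives $\sum_{l\in U}(b_l+1)\leq\binom u2+u(m-u)$, that is,
\[
\sum_{l\in U}b_l\leq\binom{u+1}{2}+u(s-u).
\]
The right side is the number of pairs $i\leq j$ in $\{1,\dots,s\}$ that meet $U$.
By Hall's marriage theorem, the factors $N_l$ of $\mu_J$ can be assigned to distinct pairs, each containing its index $l$.
The other factors of $\mu_J$ lie in $I$, and there are as many of them as remaining pairs.
Hence $\mu_J\in\fb$.

\smallskip
\emph{The inclusion $\fb\subset\Omega^{\wedge r_0}$.}
We use induction on $s$, the case $s=0$ being clear.
Let $\lambda_1,\dots,\lambda_D$ be the list in which $N_1$ occurs $s$ times, then $N_2$ occurs $s-1$ times, and so on.
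Since $\lambda_j\in(I,\lambda_i)$ for $i\leq j$, we have $\fb=\sum_k\lambda_1\cdots\lambda_kI^{D-k}$.
Let $I'$ and $\fb'$ be the ideals attached to the subgroup generated by $g_2,\dots,g_m$.
As $N_1x_1=0$, it is enough to show that $\Omega^{\wedge r_0}$ contains
\[
I^D\qquad\text{and}\qquad N_1^b(I')^{s-b}\fb'\quad(1\leq b\leq s).
\]

Take a monomial $\prod x_i^{a_i}$ of degree $D$.
Let $J$ consist of the triangles $e_ie_je_k$ of Lemma \ref{lem:tri} and one vector $e_{i_l}y_l$ for each $l$.
The matrix in \eqref{eq:minor} is block triangular.
So $[J]=\pm\mu\prod_lx_{i_l}$, where $\mu$ is a monomial of degree $D-s$ that depends only on the triangles.
By the lemma, $\mu$ divides $\prod x_i^{a_i}$.
A suitable choice of the $i_l$ gives $[J]=\pm\prod x_i^{a_i}$.

Next take a monomial $\prod_{i\geq2}x_i^{a_i}$ of degree $s-b$.
Choose a rooted forest on $\{2,\dots,m\}$ in which $i$ has $a_i$ children.
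To build one, list the vertices by decreasing $a_i$ and assign children in order, starting from the second vertex.
The forest has $b+1$ roots.
Let $J'$ be any set of the above kind for $g_2,\dots,g_m$.
Form $J$ by adding $e_iy_1$ for each root $i$, and $e_1e_ie_j$ for each edge $ij$.

The matrix is again block triangular, and the new block has the rows $y_1$ and $e_1e_i$ for $2\leq i<m$.
Set all indeterminates equal to $1$, and read $e_1e_m$ as $0$.
The new columns become $y_1+e_1e_i$ for the roots and $\pm(e_1e_i-e_1e_j)$ for the edges.
They span the whole lattice, so the integer attached to the new block is $\pm1$.
Comparing weights, we get
\[
[J]=\pm N_1^b\prod_{i\geq2}x_i^{a_i}\cdot[J'].
\]
By induction the elements $[J']$ generate $\fb'$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:shift}(2)}

Here $s=1$, $r_0=2$, and $g_2,g_3$ lift $\gamma_1,\gamma_2$.
By \eqref{eq:minor}, the wedge of two vectors is $x_3^{-1}$ times their determinant in the rows $(y_1,e_1e_2)$.
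In these coordinates, $\Omega$ is generated by
\[
(0,x_3),\qquad(x_1,0),\qquad(x_2,N),\qquad(x_3,0).
\]

Let $v\in A'$, and take $\tau=g_1^j$ with $j\mid n_1$.
Put $h=1+g_1+\dots+g_1^{j-1}$, so that $\nu_vh=N$.
We define $\phi_v$ in degree one by sending the two basis vectors to $he_1$ and to an element $\xi$ with $d\xi=\sigma_v-1$.
We may choose $\xi\equiv a_ve_2+b_ve_3$ modulo $Re_1+x_1F_1$.
Then we may take $\phi_v(u_v)=y_1$ and $\phi_v(k_v)=\xi\wedge he_1$. Thus
\[
\omega_v=y_1+\frac{N}{\sigma_v-1}(a_ve_1e_2+b_ve_1e_3).
\]
We have $N(\sigma_v-1)=N(a_vx_2+b_vx_3)$.
So, up to sign, the wedges of $\omega_v$ with the four generators of $\Omega$ are
\[
1,\qquad0,\qquad\frac{Nb_v}{\sigma_v-1},\qquad\frac{Na_v}{\sigma_v-1}.
\]
In the same way,
\[
\omega_u\wedge\omega_v=\pm\frac{N(a_ub_v-a_vb_u)}{(\sigma_u-1)(\sigma_v-1)},\qquad\Omega^{\wedge2}=(I,N).
\]
Substituting these in \eqref{eq:sum} proves the formula. \qed

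\end{document}
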